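\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}
\newtheorem{rem}[tw]{Remark}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\QG}{\mathbb{G}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\Cuntz}{\mathcal{O}_m}
\newcommand{\Core}{\mathcal{F}_m}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\Lil}{\mathsf{L}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\id}{\textup{id}}
\newcommand{\Irr}{\textup{Irr}}
\newcommand{\Aut}{\textup{Aut}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hgt}{\operatorname{ht}}
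\newcommand{\ot}{\otimes}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

\begin{document}

\keywords{Discrete quantum group, uniformly bounded representation, similarity degree, homogeneous tree}
\subjclass[2020]{Primary 46L67, Secondary 46L07, 43A07}

\title[Unitarizable discrete quantum groups]{\bf Unitarizable discrete quantum groups which are not unimodular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many finitely generated discrete quantum groups which are not unimodular, although all their uniformly bounded representations are similar to unitary ones. This answers in the negative the discrete case of a question of Khosravi and Youn. We also determine the similarity degree of these quantum groups: a representation bounded by $C$ can be unitarized by an operator of condition number at most $C^3$, and the exponent $3$ cannot be lowered.
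\end{abstract}

\maketitle

\section{Introduction}

Averaging a scalar product over a group is one of the oldest devices of representation theory. It shows that every representation of a finite group is similar to a unitary one. Around 1950 it was extended to uniformly bounded representations of the integers by Sz.-Nagy (\cite{SN}), and then of all amenable groups by Day and Dixmier (\cite{Da}, \cite{Di}). Groups for which this conclusion holds are called \emph{unitarizable}. The averaging argument comes with an estimate: if the representation is bounded by $C$, then the similarity $T$ can be chosen so that $\|T\|\|T^{-1}\|\leq C^2$. Pisier proved in \cite{Pi} that every unitarizable discrete group satisfies some polynomial estimate of this kind, that the optimal exponent (the \emph{similarity degree}) is an integer, and that an exponent smaller than $3$ forces amenability. Dixmier's question whether all unitarizable discrete groups are amenable received a positive answer only in the recent preprint \cite{OA}.

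The same problem makes sense for quantum groups, where it concerns completely bounded representations of convolution algebras. Its study began with the work of Brannan and Samei on Fourier algebras (\cite{BS}). Brannan, Daws and Samei then showed in \cite{BDS} that compact quantum groups of Kac type are unitarizable, and Brannan and Youn obtained in \cite{BY} the same result, with the classical exponent $2$, for amenable discrete quantum groups of Kac type (that is, unimodular ones). The Kac assumption enters for a specific reason. Averaging requires a bound on the inverse of the representation as well as on the representation itself. The inverse is obtained by applying the antipode, and outside the Kac case the antipode is unbounded. This obstacle is real: it is shown in \cite{BY} that the $q$-deformations of simply connected semisimple compact Lie groups are not unitarizable.

Further non-unitarizable representations were found in 2026 by Khosravi and Youn (\cite{KY}). They raised the question whether, among compact and discrete quantum groups, the two positive results above are the only ones. In the discrete case this asks whether unitarizability is equivalent to amenability together with unimodularity. Here we show that it is not. Our main result reads as follows (it combines Theorems \ref{basic}, \ref{main} and \ref{sharp}).

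\smallskip
\noindent\textbf{Theorem.} \emph{For each integer $m\geq 2$ there is a compact matrix quantum group $\QG_m$, with a fundamental representation of dimension $2m$, whose dual $\Gamma_m$ has the following properties.}
\begin{enumerate}
\item \emph{$\Gamma_m$ is amenable and is not unimodular.}
\item \emph{Every representation of $\Gamma_m$ which is uniformly bounded by $C$ is similar to a unitary one via an operator $T$ with $\|T\|\|T^{-1}\|\leq C^3$.}
\item \emph{The bound $C^3$ cannot be replaced by $\kappa C^s$ for any $\kappa>0$ and $s<3$.}
\end{enumerate}
\emph{The quantum groups $\Gamma_m$ are pairwise non-isomorphic.}

\smallskip
Thus for discrete quantum groups
\begin{itemize}
\item unitarizability does not imply the Kac property;
\item all uniformly bounded representations can have bounded inverses even though the antipode is unbounded;
\item the similarity degree can be equal to $3$, a value which by \cite{BY} does not occur for amenable unimodular quantum groups, and by \cite{OA} does not occur for groups.
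\end{itemize}
We do not decide here whether a unitarizable discrete quantum group has to be amenable.

The quantum group $\QG_m$ is the universal one fixing a family of tensors associated with closed paths in the homogeneous tree of degree $m^2+1$. The tree lets us rewrite any representation of $\Gamma_m$ as a matrix indexed by paths. In these coordinates the antipode becomes the reversal of paths, and the unbounded weights disappear.

The paper is organised as follows. The rest of this section fixes the terminology and records the facts on amenability which we need. In Section 2 we define $\QG_m$ and prove that its dual is amenable and not unimodular. Section 3 is devoted to the proof of unitarizability. In Section 4 we use lacunary Hankel matrices to show that the exponent $3$ is optimal.

\subsection{Preliminaries}

Scalar products are linear in the first variable, and canonical basis vectors of $\ell^2$-spaces are denoted by $\delta$.

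For a compact quantum group $\QG$ (\cite{Wo}) we write $R(\QG)$ for its Hopf $^*$-algebra, $S$ for the antipode and $h$ for the Haar state. The reduced and universal completions of $R(\QG)$ are $C_r(\QG)$ and $C_u(\QG)$, and $\|\cdot\|_u$ is the norm of the latter. Let $u^{\alpha}\in B(\Hil_\alpha)\ot R(\QG)$, $\alpha\in\Irr(\QG)$, be representatives of the irreducible unitary representations. All unitary representations of $\QG$ below are finite-dimensional, and their tensor product is $u\ot w=u_{13}w_{23}$.

The dual discrete quantum group $\Gamma$ is given by the algebra $\ell^\infty(\Gamma)=\prod_\alpha B(\Hil_\alpha)$. Each $x\in\ell^\infty(\Gamma)$ determines an operator $x_w$ on the space of any unitary representation $w$, by decomposing $w$ into irreducibles. The coproduct is $\widehat{\Delta}(x)_{\alpha,\beta}=x_{u^\alpha\ot u^\beta}$. Recall that $\Gamma$ is unimodular if and only if $S^2=\id$.

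\begin{deft}
For a linear map $\eta:R(\QG)\to B(\Kil_1,\Kil_2)$ put
\[ \|\eta\|_\Gamma=\sup_{\alpha\in\Irr(\QG)}\|(\id\ot\eta)(u^\alpha)\|.\]
A uniformly bounded representation of $\Gamma$ on a Hilbert space $\Kil$ is a unital algebra homomorphism $\pi:R(\QG)\to B(\Kil)$ such that $\|\pi\|_\Gamma<\infty$. It is unitary if it is a $^*$-homomorphism. We call $\Gamma$ unitarizable if for every uniformly bounded $\pi$ there is an invertible $T\in B(\Kil)$ such that $T\pi(\cdot)T^{-1}$ is unitary.
\end{deft}

The supremum does not change if it is taken over all unitary representations of $\QG$. The operator $V=((\id\ot\pi)(u^\alpha))_{\alpha}\in\ell^\infty(\Gamma)\overline{\ot}B(\Kil)$ satisfies $(\widehat\Delta\ot\id)(V)=V_{13}V_{23}$. In this way uniformly bounded representations correspond to non-degenerate completely bounded representations of the convolution algebra $\ell^1(\Gamma)$, and $\|\pi\|_\Gamma=\|V\|$ is the completely bounded norm. For a discrete group we recover the usual notions.

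The first assertion of the next theorem is the quantum Kesten criterion (Theorem 6.1 of \cite{Ba2}). For the second see \cite{BMT} or Theorem 3.8 of \cite{To}.

\begin{tw}[\cite{Ba2}, \cite{BMT}]\label{kesten}
Let $\QG$ have a fundamental unitary representation of dimension $N$ with a self-adjoint character $\chi$. If $N$ belongs to the spectrum of $\chi$ in $C_r(\QG)$, then $\QG$ is coamenable. In that case $\Gamma$ is amenable: there is a state $\mu$ on $\ell^\infty(\Gamma)$ such that $(\mu\ot\id)\widehat\Delta(x)=\mu(x)1$ for all $x\in\ell^\infty(\Gamma)$.
\end{tw}

\section{Compact quantum groups associated to closed paths in a homogeneous tree}

In this section we attach elements of the Cuntz algebra to the edges of a homogeneous tree, and use them to convert invariant functions on closed paths into tensors. We then define $\QG_m$ and establish its basic properties. The integer $m\geq2$ is fixed throughout.

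\subsection{The tree and the operators attached to its paths}

Put $\Lambda=\bz_m\times\bz_m$. The vertices of the tree $\Tree$ are the pairs $x=(n,(\lambda_j)_{j\geq n})$, where $n\in\bz$, $\lambda_j\in\Lambda$, and only finitely many $\lambda_j$ are non-zero. We call $n=\hgt(x)$ the height of $x$. Each such $x$ is joined to its \emph{parent} $(n+1,(\lambda_j)_{j\geq n+1})$ by an edge with the \emph{label} $\lambda_n$. So every vertex has one parent and $m^2$ children, one for each label, and $\Tree$ is homogeneous of degree $m^2+1$. The vertices $o_n=(n,0)$, $n\in\bz$, form a line which we call the \emph{axis}. By $\Aut(\Tree)$ we mean the group of all graph automorphisms; these need not respect heights or labels.

Edges are taken with both orientations, and are called ascending or descending according to the change of the height. A \emph{path} of length $k\geq 0$ is a sequence $p=e_1\cdots e_k$ of consecutive oriented edges, with backtracking allowed; paths of length $0$ are vertices. We denote the initial and the final vertex of $p$ by $p_-$ and $p_+$, and the reversed path by $\bar p$. The set of paths of length $k$ is $P_k$. Its subsets $P_k(x,\cdot)$ and $P_k(\cdot,y)$ are given by the conditions $p_-=x$ and $p_+=y$ respectively.

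Let $\sigma_\lambda\in M_m$, $\lambda\in\Lambda$, be the Weyl unitaries: $\sigma_{(k,l)}\delta_j=\zeta_m^{lj}\delta_{j+k}$, where $\zeta_m$ is a primitive $m$-th root of unity and indices are taken modulo $m$. The product $\sigma_\lambda\sigma_{\lambda'}$ is a unimodular multiple of $\sigma_{\lambda+\lambda'}$. The matrices $m^{-1/2}\sigma_\lambda$ form an orthonormal basis of $M_m$, so that
\begin{equation}\label{weyl}
\textup{Tr}(\sigma_\lambda^*\sigma_{\lambda'})=m\delta_{\lambda\lambda'},\qquad \sum_{\lambda\in\Lambda}(\sigma_\lambda)_{ki}\overline{(\sigma_\lambda)_{lj}}=m\delta_{kl}\delta_{ij}.
\end{equation}

Let $s_1,\ldots,s_m$ be the generating isometries of the Cuntz algebra $\Cuntz$ (\cite{Cu}), and write $s(\xi)=\sum_i\xi_is_i$ for $\xi\in\bc^m$. We identify $M_m$ with the span of the elements $s_is_j^*$ and put $\rho(z)=\sum_is_izs_i^*$. Then
\[ y\,s(\xi)=s(y\xi),\qquad \rho(z)s(\xi)=s(\xi)z,\qquad y\in M_m,\ z\in\Cuntz.\]
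The gauge invariant subalgebra $\Core\subset\Cuntz$ is the UHF algebra generated by the commuting copies $\rho^j(M_m)$, $j\geq0$. Its trace is denoted by $\tau$. We let $\Cuntz$ act on a Hilbert space $\Hil$ by an infinite multiple of the GNS representation of a state extending $\tau$.

Put $I=\{\pm1,\ldots,\pm m\}$ and $c_i=m^{-\sgn(i)/2}$ for $i\in I$. For an ascending edge $e$ with the label $\lambda$ and for $i=1,\ldots,m$ define
\[ a_e^{i}=s(\sigma_\lambda\delta_i)^*,\qquad a_{\bar e}^{-i}=m^{-1/2}s(\sigma_\lambda\delta_i),\qquad a_e^{-i}=a_{\bar e}^{i}=0.\]
For $p=e_1\cdots e_k$ and $\bi=(i_1,\ldots,i_k)\in I^k$ let
\[ a_p^{\bi}=a_{e_1}^{i_1}\cdots a_{e_k}^{i_k},\qquad c_{\bi}=c_{i_1}\cdots c_{i_k},\qquad \bar{\bi}=(-i_k,\ldots,-i_1).\]
We have $a^{-i}_{\bar e}=c_i(a_e^i)^*$ for every oriented edge $e$ and every $i\in I$. Hence we may put
\begin{equation}\label{defb}
b_p^{\bi}:=c_{\bi}\,a_p^{\bi}=(a_{\bar p}^{\bar{\bi}})^*.
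\end{equation}

\begin{lem}\label{unitary}
For all vertices $x,y$ and all $k\geq0$ the rectangular matrices
\[ A_x=(a_p^{\bi})_{\bi\in I^k,\;p\in P_k(x,\cdot)},\qquad B_y=(b_p^{\bi})_{p\in P_k(\cdot,y),\;\bi\in I^k}\]
are unitary.
\end{lem}

\begin{proof}
For $k=1$ the matrix $A_x$ is a direct sum of two blocks. The ascending edge gives the column $(s(\sigma_\lambda\delta_i)^*)_{i}$, which is unitary by the Cuntz relations. The descending edges give the $m\times m^2$ matrix $(m^{-1/2}s(\sigma_\lambda\delta_i))_{i,\lambda}$, which is unitary because \eqref{weyl} yields
\[ \frac1m\sum_{i}s(\sigma_\lambda\delta_i)^*s(\sigma_{\lambda'}\delta_i)=\delta_{\lambda\lambda'}1,\qquad \frac1m\sum_{\lambda}s(\sigma_\lambda\delta_i)s(\sigma_\lambda\delta_j)^*=\delta_{ij}1.\]
For general $k$, compute $\sum_{\bi}(a_p^{\bi})^*a_q^{\bi}$ by summing successively over $i_1,\ldots,i_k$, and $\sum_pa_p^{\bi}(a_p^{\bj})^*$ by summing successively over $e_k,\ldots,e_1$. Each summation is an instance of the case $k=1$. Finally, by \eqref{defb}, $B_y$ differs from $A_y^*$ only by a relabelling of rows and columns.
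\end{proof}

A finitely supported sequence $\nu=(\nu_j)_{j\in\bz}$ in $\Lambda$ determines an automorphism $\gamma_\nu$ of $\Tree$ by the formula $\gamma_\nu(n,(\lambda_j))=(n,(\lambda_j+\nu_j))$. It also determines unitaries
\[ Z_n=\sigma_{\nu_{n-1}}\,\rho(\sigma_{\nu_{n-2}})\,\rho^2(\sigma_{\nu_{n-3}})\cdots\in\Core,\qquad n\in\bz,\]
where only finitely many factors differ from $1$.

\begin{lem}\label{covariance}
For each $\nu$ as above and each $p\in P_k$ there is a scalar $\epsilon(p)$ of modulus one such that
\[ Z_{\hgt(p_-)}\,a_p^{\bi}\,Z_{\hgt(p_+)}^*=\epsilon(p)\,a^{\bi}_{\gamma_\nu p},\qquad \bi\in I^k.\]
If $p$ is closed, then $\epsilon(p)=1$.
\end{lem}

\begin{proof}
Since $Z_{n+1}=\sigma_{\nu_n}\rho(Z_n)$, we have $Z_{n+1}s(\xi)Z_n^*=s(\sigma_{\nu_n}\xi)$. This is the required formula for an edge $e$ with the label $\lambda$ which descends from height $n+1$ to height $n$, with $\epsilon(e)$ defined by $\sigma_{\nu_n}\sigma_\lambda=\epsilon(e)\sigma_{\lambda+\nu_n}$. Taking adjoints gives the formula for $\bar e$, with $\epsilon(\bar e)=\overline{\epsilon(e)}$. For a path we multiply these equalities. A closed path in a tree crosses each edge equally often in both directions, so its scalars cancel.
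\end{proof}

Denote by $\mathcal{I}_k$ the space of real $\Aut(\Tree)$-invariant functions on $P_k$ which vanish on all paths that are not closed.

\begin{prop}\label{tensors}
For each $f\in\mathcal{I}_k$ there is a vector $\xi_f\in\bc^{I^k}$ with real coordinates such that
\begin{equation}\label{xi}
\sum_{p\in P_k(x,\cdot)}f(p)\,a_p^{\bi}=\xi_f(\bi)1,\qquad \sum_{\bj\in I^k}\xi_f(\bj)\,b_q^{\bj}=f(q)1
\end{equation}
for all vertices $x$, all $\bi\in I^k$ and all $q\in P_k$. The linear map $f\mapsto\xi_f$ is injective.
\end{prop}

\begin{proof}
Denote the first sum in \eqref{xi} by $z_x^{\bi}$, and let $n=\hgt(x)$. A closed path has as many ascending as descending edges. Hence $z_x^{\bi}\in\Core$, and $z_x^{\bi}=0$ unless $c_{\bi}=1$. Lemma \ref{covariance} and the invariance of $f$ give
\[ Z_nz_x^{\bi}Z_n^*=z^{\bi}_{\gamma_\nu x}.\]
If $\nu$ is supported in $\{j:j<n\}$, then $\gamma_\nu x=x$. The corresponding unitaries $Z_n$ span a dense subspace of $\Core$, so $z_x^{\bi}$ is central in $\Core$, and thus a scalar. The automorphisms $\gamma_\nu$ act transitively on the vertices of any given height, so this scalar depends only on $n$. It does not depend on $n$ either, because shifting the indices is an automorphism which raises all heights by one and preserves the labels. We call it $\xi_f(\bi)$.

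The complex conjugate of $\sigma_{(k,l)}$ is $\sigma_{(k,-l)}$. Let $\gamma\in\Aut(\Tree)$ be induced by the map $(k,l)\mapsto(k,-l)$ of $\Lambda$. The conjugate-linear automorphism of $\Cuntz$ fixing each $s_i$ sends $a_p^{\bi}$ to $a_{\gamma p}^{\bi}$, and so $z_x^{\bi}$ to $z^{\bi}_{\gamma x}$. Therefore $\xi_f(\bi)$ is real.

As $A_x$ is unitary, the first formula in \eqref{xi} implies that $\sum_{\bj}\xi_f(\bj)(a_q^{\bj})^*=f(q)1$ for every $q\in P_k(x,\cdot)$. Take adjoints and recall that $c_{\bj}=1$ whenever $\xi_f(\bj)\neq0$. This gives the second formula, and with it injectivity.
\end{proof}

\subsection{The quantum group $\QG_m$}

\begin{deft}\label{defG}
Let $R(\QG_m)$ be the universal unital $^*$-algebra generated by the entries of a unitary matrix $u=(u_{ij})_{i,j\in I}$ such that
\[ u^{\ot k}(\xi_f\ot1)=\xi_f\ot 1,\qquad k\in\bn,\ f\in\mathcal{I}_k.\]
Here $u^{\ot k}$ is the matrix with the entries $u_{\bi\bj}=u_{i_1j_1}\cdots u_{i_kj_k}$.
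\end{deft}

Let $f$ be the indicator function of the closed paths of length $2$. By \eqref{defb} and Lemma \ref{unitary}, $\xi_f=\sum_ic_i\,\delta_i\ot\delta_{-i}$. The corresponding relation reads $\sum_jc_ju_{ij}u_{-l,-j}=c_i\delta_{il}1$. It exhibits a right inverse of the unitary $u$, so that $u_{ij}^*=c_jc_i^{-1}u_{-i,-j}$. More generally
\begin{equation}\label{star}
u_{\bi\bj}^*=c_{\bj}\,c_{\bi}^{-1}\,u_{\bar{\bi}\bar{\bj}},\qquad \bi,\bj\in I^k.
\end{equation}

The defining relations are preserved by the maps $u_{ij}\mapsto\sum_lu_{il}\ot u_{lj}$ and $u_{ij}\mapsto\delta_{ij}$. Thus $R(\QG_m)$ is a $^*$-bialgebra, and by \eqref{star} it is spanned by the coefficients of the unitary corepresentations $u^{\ot k}$, $k\geq0$. It is therefore the Hopf $^*$-algebra of a compact quantum group $\QG_m$ (see \cite{DK}), and each irreducible representation of $\QG_m$ is contained in some $u^{\ot k}$. Relation \eqref{star} says that $\QG_m$ is a quantum subgroup of one of the free orthogonal quantum groups of \cite{VDW} and \cite{Ba1}. We denote its dual by $\Gamma_m$.

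From $S(u_{ij})=u_{ji}^*$ and \eqref{star} we get
\begin{equation}\label{S2}
S^2(u_{ij})=m^{-2\deg(u_{ij})}u_{ij},\qquad\text{where }\ \deg(u_{ij})=\tfrac12(\sgn i-\sgn j).
\end{equation}
So the eigenspaces of $S^2$ define a $\bz$-grading of $R(\QG_m)$, and the involution changes the sign of the degree. We write $a_{(d)}$ for the component of degree $d$ of an element $a$.

To see that this grading is non-trivial we need a representation. Choose $g\in\Aut(\Tree)$ such that $go_n=o_{-n}$ for all $n\in\bz$. Put $\Lil=\ell^2(\Tree)\ot\Hil\ot\Hil$, and let $E_{x,y}$ denote the matrix units on $\ell^2(\Tree)$.

\begin{lem}\label{model}
There is a unital $^*$-homomorphism $\pi_0:R(\QG_m)\to B(\Lil)$ such that
\begin{equation}\label{pi0}
\pi_0(u_{\bi\bj})=\sum_{p\in P_k}E_{p_-,p_+}\ot a_p^{\bi}\ot b_{gp}^{\bj},\qquad \bi,\bj\in I^k.
\end{equation}
\end{lem}

\begin{proof}
Define operators $\bB:\bc^{I^k}\ot\Lil\to\ell^2(P_k)\ot\Hil\ot\Hil$ and $\bA:\ell^2(P_k)\ot\Hil\ot\Hil\to\bc^{I^k}\ot\Lil$ by
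\begin{align*}
\bB(\delta_{\bj}\ot\delta_y\ot\zeta)&=\sum_{p\in P_k(\cdot,y)}\delta_p\ot(1\ot b_{gp}^{\bj})\zeta,\\
\bA(\delta_p\ot\zeta)&=\sum_{\bi\in I^k}\delta_{\bi}\ot\delta_{p_-}\ot(a_p^{\bi}\ot1)\zeta.
\end{align*}
They are direct sums of the unitaries from Lemma \ref{unitary}. The right hand side of \eqref{pi0} is the $(\bi,\bj)$-entry of the unitary $\bA\bB$, and it is the product of the corresponding expressions for $k=1$. Let $f\in\mathcal{I}_k$. Using both formulas in \eqref{xi} and the equality $f(gp)=f(p)$ we obtain
\[ \sum_{\bj}(\bA\bB)_{\bi\bj}\,\xi_f(\bj)=\sum_{p\in P_k}E_{p_-,p_+}\ot f(p)a_p^{\bi}\ot1=\xi_f(\bi)1.\]
So all the relations of Definition \ref{defG} are satisfied.
\end{proof}

An edge $e$ is ascending if it points towards the vertices $o_n$ with $n$ large, and $ge$ is ascending if $e$ points towards the vertices $o_{-n}$ with $n$ large. The two conditions differ only for the edges of the axis. These have the label $0$, so that
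\begin{equation}\label{block}
\pi_0(u_{i,-j})=\sum_{n\in\bz}E_{o_n,o_{n+1}}\ot s_i^*\ot s_j,\qquad i,j=1,\ldots,m.
\end{equation}

\begin{tw}\label{basic}
The discrete quantum group $\Gamma_m$ is amenable and is not unimodular. The quantum groups $\Gamma_m$, $m\geq2$, are pairwise non-isomorphic.
\end{tw}

\begin{proof}
By \eqref{block}, $u_{1,-1}\neq0$. It follows from \eqref{S2} that $m^{-2}$ is the largest eigenvalue of $S^2$ which is smaller than $1$. Hence $\Gamma_m$ is not unimodular, and it determines $m$.

The character $\chi=\sum_iu_{ii}$ is self-adjoint by \eqref{star}, and $\|\chi\|\leq 2m$. The moment $h(\chi^k)$ is the dimension of the space of vectors fixed by $u^{\ot k}$. By Proposition \ref{tensors} it is at least $\dim\mathcal{I}_k$, which is the number of $\Aut(\Tree)$-orbits of closed paths of length $k$.

Let $M$ be the adjacency matrix of a finite ball centred at $o_0$, and let $N$ be the number of automorphisms of this ball. There are $(M^{2k})_{o_0,o_0}$ closed paths of length $2k$ which start at $o_0$ and stay in the ball. At most $N$ of them lie in any one orbit. By the Perron--Frobenius theorem, the norm of $\chi$ in $C_r(\QG_m)$ satisfies
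\[ \|\chi\|\geq\lim_{k\to\infty}\big(N^{-1}(M^{2k})_{o_0,o_0}\big)^{1/2k}=\|M\|.\]
As the ball grows, $\|M\|$ increases to the norm of the adjacency operator of the tree of degree $m^2+1$, which is $2m$ (\cite{Ke}). Thus $\|\chi\|=2m$. The state $h$ is faithful on $C_r(\QG_m)$ and all odd moments of $\chi$ are non-negative, so the spectrum of $\chi$ contains $2m$, and not merely $-2m$. Theorem \ref{kesten} now applies.
\end{proof}

\begin{rem}
The spaces $\mathcal{I}_k$ consist of invariant elements of the graph planar algebra of $\Tree$, in the sense of Jones (\cite{Jo}). Tensor categories attached in this way to totally disconnected groups were studied by Arano and Vaes in \cite{AV}. The unitarity of the descending block in Lemma \ref{unitary} is the identity which underlies quantum teleportation (see \cite{We}).
\end{rem}

\section{Unitarizability of the uniformly bounded representations of $\Gamma_m$}

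In this section we prove the main result of the paper. The idea is to conjugate a given representation by the matrices $A_x$ and $B_y$, much as one uses a linking algebra to pass between monoidally equivalent quantum groups (\cite{BDV}). Paths which run through a whole ball then produce families of idempotents. We control these by a row and a column estimate, as is done for Fourier algebras in \cite{BS}.

\begin{tw}\label{main}
Let $\pi$ be a uniformly bounded representation of $\Gamma_m$ on a Hilbert space $\Kil\neq\{0\}$, and put $C=\|\pi\|_{\Gamma_m}$. There is a positive invertible operator $T\in B(\Kil)$ such that $T\pi(\cdot)T^{-1}$ is unitary and $\|T\|\|T^{-1}\|\leq C^3$.
\end{tw}

\begin{proof}
Write $v_k=(\id\ot\pi)(u^{\ot k})$ and $v_{\bi\bj}=\pi(u_{\bi\bj})$. Each $v_k$ is invertible and $\|v_k\|\leq C$. The argument consists of five steps.

\medskip
\noindent I

We begin by expressing $\pi$ in terms of paths.

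For $p,q\in P_k$ define an operator on $\widetilde{\Kil}=\Hil\ot\Kil\ot\Hil$ by
\[ X_{p,q}=\sum_{\bi,\bj\in I^k}b_p^{\bi}\ot v_{\bi\bj}\ot a_q^{\bj},\]
so that $X_{p,q}=1$ if $k=0$. Whenever the concatenations make sense,
\begin{equation}\label{mult}
X_{pp',qq'}=X_{p,q}X_{p',q'}.
\end{equation}
For vertices $x,y$ consider the matrix
\[ X_k^{y,x}=(X_{p,q})_{p\in P_k(\cdot,y),\;q\in P_k(x,\cdot)}=B_y\,v_k\,A_x.\]
Here the entries of the three factors act on the first, second and third leg of $\widetilde\Kil$ respectively. By Lemma \ref{unitary} this matrix is invertible and has norm at most $C$. Looking at a single row or column we get, for all vectors $\zeta,\zeta_q\in\widetilde\Kil$,
\begin{align}
\Big\|\sum_{q\in P_k(x,\cdot)}X_{p,q}\zeta_q\Big\|^2&\leq C^2\sum_{q\in P_k(x,\cdot)}\|\zeta_q\|^2, && p\in P_k,\label{row}\\
\sum_{p\in P_k(\cdot,y)}\|X_{p,q}\zeta\|^2&\leq C^2\|\zeta\|^2, && q\in P_k.\label{column}
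\end{align}

By \eqref{star}, the $(\bj,\bi)$-entry of $v_k^{-1}$ is $\pi(u_{\bi\bj}^*)=c_{\bj}c_{\bi}^{-1}v_{\bar{\bi}\bar{\bj}}$. By \eqref{defb}, $c_{\bi}^{-1}(b_p^{\bi})^*=b_{\bar p}^{\bar{\bi}}$ and $c_{\bj}(a_q^{\bj})^*=a_{\bar q}^{\bar{\bj}}$. Thus the weights are absorbed in the product $A_x^*v_k^{-1}B_y^*$, and
\begin{equation}\label{inverse}
\big((X_k^{y,x})^{-1}\big)_{q,p}=X_{\bar p,\bar q}.
\end{equation}

\medskip
\noindent II

Next we translate the defining relations of $\QG_m$ into the following two rules.

\smallskip
\noindent (a) If $p$ and $q$ lie in different $\Aut(\Tree)$-orbits, then $X_{p,q}=0$.

\smallskip
\noindent (b) Let the paths $p$ and $p'$ have the same initial vertex and the same final vertex, and let $p$ visit every vertex of $p'$. Then for each $\gamma\in\Aut(\Tree)$
\[ X_{p',\gamma p'}=\sum_qX_{p,q},\]
where $q$ runs over the set $\{\gamma'p:\gamma'\in\Aut(\Tree),\ \gamma'p'=\gamma p'\}$. In particular $X_{p',\gamma p'}=X_{p,\gamma p}$ if $p$ and $p'$ visit the same vertices.

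\smallskip
To prove them, note first that \eqref{xi} and the equality $v_n(\xi_f\ot1)=\xi_f\ot1$ give
\begin{equation}\label{fixed}
\sum_{q\in P_n(x,\cdot)}X_{p,q}f(q)=f(p)1
\end{equation}
for all $f\in\mathcal{I}_n$, all $p\in P_n$ and all vertices $x$. Let $\Theta$ be a real $\Aut(\Tree)$-invariant function on $P_k\times P_l$, supported on the pairs $(p,p')$ with $p_-=p'_-$ and $p_+=p'_+$. Every path of length $k+l$ can be written uniquely as $p\,\overline{p'}$, with $p\in P_k$, $p'\in P_l$ and $p_+=p'_+$. So the formula $f(p\,\overline{p'})=\Theta(p,p')$ defines a function $f\in\mathcal{I}_{k+l}$. For $p\in P_k(\cdot,y)$ and $p'\in P_l(\cdot,y)$, formulas \eqref{fixed} and \eqref{mult} yield
\[ \sum_{q\in P_k(x,\cdot)}\;\sum_{q'\in P_l(x,\cdot)}X_{p,q}\,\Theta(q,q')\,X_{\overline{p'},\overline{q'}}=\Theta(p,p')1.\]
By \eqref{inverse} the last factor on the left is an entry of $(X_l^{y,x})^{-1}$. Multiplying by $X_l^{y,x}$ on the right we obtain, for $p\in P_k(\cdot,y)$ and $q'\in P_l(x,\cdot)$,
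\begin{equation}\label{intertwine}
\sum_{q\in P_k(x,\cdot)}X_{p,q}\,\Theta(q,q')=\sum_{p''\in P_l(\cdot,y)}\Theta(p,p'')\,X_{p'',q'}.
\end{equation}

Now let $p,p'$ be as in (b), and let $\Theta$ be the indicator function of the orbit of the pair $(p,p')$. An automorphism fixing $p$ fixes all its vertices, and therefore fixes $p'$. So the right hand side of \eqref{intertwine} equals $X_{p',q'}$. Taking $q'=\gamma p'$ gives (b). Taking $p'=p$ and $q'$ outside the orbit of $p$ gives (a).

\medskip
\noindent III

In this step we complement \eqref{column} with a lower bound: for every $q\in P_k$, every vertex $y$ and every $\zeta\in\widetilde\Kil$,
\begin{equation}\label{lower}
\|\zeta\|^2\leq C^4\sum_{p\in P_k(\cdot,y)}\|X_{p,q}\zeta\|^2.
\end{equation}

By a \emph{tour of radius $n$ at $x$} we mean a closed path starting at $x$ whose set of vertices is the ball of radius $n$ around $x$. Let $t$ be a tour of radius $k$ at $q_+$, and let $t'$ be a tour of radius $k$ at $y$. Let $\Sigma$ be the finite set of graph isomorphisms from the first ball onto the second one which send $q_+$ to $y$. Each of them extends to an automorphism of $\Tree$. For $\gamma\in\Sigma$ rule (b) allows us to define
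\[ F_\gamma=X_{\gamma t,\,t}=X_{t',\,\gamma^{-1}t'}.\]
Rule (b), applied to $t'$ and the path of length $0$ at $y$, shows that $\sum_{\gamma\in\Sigma}F_\gamma=1$. The paths $tt$ and $t\bar qq$ are also tours of radius $k$ at $q_+$. Hence (b) and \eqref{mult} imply that
\begin{equation}\label{idem}
F_\gamma^2=F_\gamma,\qquad F_\gamma=X_{\gamma(t\bar q),\,t\bar q}\;X_{\gamma q,\,q}.
\end{equation}

The paths $\gamma^{-1}t'$, $\gamma\in\Sigma$, are distinct and all start at $q_+$. So we can apply \eqref{row} to the sum $\zeta=\sum_\gamma F_\gamma(F_\gamma\zeta)$, and get
\[ \|\zeta\|^2\leq C^2\sum_{\gamma\in\Sigma}\|F_\gamma\zeta\|^2.\]
Group the terms on the right according to the path $p=\gamma q\in P_k(\cdot,y)$. For a fixed $p$ the paths $\gamma(t\bar q)$ are distinct and all end at $p_-$. Thus \eqref{idem} and \eqref{column} give
\[ \sum_{\gamma\in\Sigma,\ \gamma q=p}\|F_\gamma\zeta\|^2\leq C^2\|X_{p,q}\zeta\|^2.\]
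The last two inequalities prove \eqref{lower}.

\medskip
\noindent IV

We now construct an operator $Q\in B(\Kil)$ such that
\begin{equation}\label{twosided}
C^{-4}1\leq v_k^*(1\ot Q)v_k\leq C^21,\qquad k\geq0.
\end{equation}

Fix a vertex $x$ and $n\in\bn$. Let $t$ be a tour of radius $n$ at $x$, and let $l$ be its length. Denote by $a_t$ the column $(a_t^{\bi})_{\bi\in I^l}$, with entries acting on the third leg of $\widetilde\Kil$, and put
\[ N_n=a_t^*\,v_l^*v_l\,a_t\in B(\widetilde\Kil).\]
For $k\leq n$ let $Y$ be the submatrix of $X_{l+k}^{x,x}$ formed by the columns with the indices $tq$, $q\in P_k(x,\cdot)$. We have $a_{tq}^{\bi\bj}=a_t^{\bi}a_q^{\bj}$, and $v_{l+k}$ is the product of $v_l$ and $v_k$, acting on the first $l$ and the last $k$ copies of $\bc^I$ respectively. The entries of $a_t$ commute with those of $v_k$. Suppressing the identity legs we therefore have $Y=B_x\,v_l\,a_t\,v_k\,A_x$, where $B_x$ is taken for the length $l+k$ and $A_x$ for the length $k$. Consequently
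\begin{equation}\label{YY}
Y^*Y=A_x^*\,v_k^*(1\ot N_n)v_k\,A_x.
\end{equation}

Each row of $Y$ has at most one non-zero entry. Indeed, if $X_{p,tq}\neq0$, then by (a) $p=\gamma(tq)$ for some $\gamma\in\Aut(\Tree)$. The first $l$ edges of $p$ determine $\gamma$ on the ball of radius $n$ around $x$. This ball contains $q$, so $p$ determines $q$. It follows that for $\zeta=(\zeta_q)_{q\in P_k(x,\cdot)}$
\[ \|Y\zeta\|^2=\sum_{q\in P_k(x,\cdot)}\;\sum_{p\in P_{l+k}(\cdot,x)}\|X_{p,tq}\zeta_q\|^2.\]
By \eqref{column} and \eqref{lower}, $C^{-4}1\leq Y^*Y\leq C^21$. By \eqref{YY} the same bounds hold for $v_k^*(1\ot N_n)v_k$.

Apply a vector state to the two legs $\Hil$ of $N_n$, on which $v_k$ acts trivially. This gives an operator $Q_n\in B(\Kil)$ satisfying the inequalities \eqref{twosided} for all $k\leq n$. The case $k=0$ shows that the sequence $(Q_n)_{n\in\bn}$ is bounded. Any of its weak operator cluster points can serve as $Q$.

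\medskip
\noindent V

It remains to average, as in \cite{Da} and \cite{Di}.

Let $V_\alpha=(\id\ot\pi)(u^\alpha)$, $V=(V_\alpha)_{\alpha\in\Irr(\QG_m)}$ and $G=V^*(1\ot Q)V$. Each $u^\alpha$ is a direct summand of some $u^{\ot k}$, so \eqref{twosided} implies that $C^{-4}1\leq G\leq C^21$. By Theorem \ref{basic} there is an invariant state $\mu$ on $\ell^\infty(\Gamma_m)$, as in Theorem \ref{kesten}. Define $D=(\mu\ot\id)(G)\in B(\Kil)$ by requiring that $\omega(D)=\mu((\id\ot\omega)(G))$ for all normal functionals $\omega$ on $B(\Kil)$. Then $C^{-4}1\leq D\leq C^21$.

Restrict the second leg of the equality $(\widehat\Delta\ot\id)(G)=V_{23}^*G_{13}V_{23}$ to the block $B(\Hil_\beta)$, and apply $\mu$ to the first leg. We get
\[ 1\ot D=V_\beta^*(1\ot D)V_\beta,\qquad\beta\in\Irr(\QG_m).\]
Put $T=D^{1/2}$ and $\pi'=T\pi(\cdot)T^{-1}$. Then $(\id\ot\pi')(u^\beta)$ is an invertible isometry. Its adjoint is therefore equal to its inverse, which is $(\id\ot\pi')((u^\beta)^*)$. Hence $\pi'$ is a $^*$-homomorphism. Finally $\|T\|\leq C$ and $\|T^{-1}\|\leq C^2$.
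\end{proof}

The next corollary is immediate.

\begin{cor}
The operator $V\in\ell^\infty(\Gamma_m)\overline\ot B(\Kil)$ associated with a uniformly bounded representation of $\Gamma_m$ is invertible, and $\|V^{-1}\|\leq\|V\|^3$.
\end{cor}

\section{The similarity degree of $\Gamma_m$}

In this section we show that the exponent in Theorem \ref{main} is the best possible. A smaller exponent would force a certain factorisation norm of functionals on $R(\QG_m)$ to dominate their usual norm. We first explain this, and then exhibit functionals for which the domination fails.

\subsection{A consequence of an exponent smaller than $3$}

Let $\QG$ be a compact quantum group with the dual $\Gamma$. For a linear functional $\varphi$ on $R(\QG)$ put
\[ \|\varphi\|_{(2)}=\inf\|\eta_1\|_\Gamma\|\eta_2\|_\Gamma.\]
The infimum is taken over all Hilbert spaces $\Kil$ and all linear maps $\eta_1:R(\QG)\to B(\Kil,\bc)$, $\eta_2:R(\QG)\to B(\bc,\Kil)$ such that $\varphi(ab)=\eta_1(a)\eta_2(b)$ for $a,b\in R(\QG)$.

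The following lemma is a special case of Pisier's results in \cite{Pi}. We include the short proof, which rests on the factorisation norms of Blecher and Paulsen (\cite{BP}).

\begin{lem}\label{pisier}
Let $\kappa>0$ and $0\leq s<3$. Suppose that every uniformly bounded representation $\pi$ of $\Gamma$ is similar to a unitary one via an operator $T$ with $\|T\|\|T^{-1}\|\leq\kappa\|\pi\|_\Gamma^s$. Then there is $\kappa'>0$ such that $\|\varphi\|\leq\kappa'\|\varphi\|_{(2)}$ for all $\varphi\in C_u(\QG)^*$.
\end{lem}

\begin{proof}
Choose $r>1$ so large that $\kappa r^s\sum_{j\geq3}r^{-j}\leq\frac12$. For a matrix $x$ over $R(\QG)$ let $|x|$ be the infimum of the products $\|\alpha_0\|\cdots\|\alpha_n\|$ over all factorisations
\begin{equation}\label{word}
x=\alpha_0(1\oplus r^{-1}w_1)\alpha_1\cdots(1\oplus r^{-1}w_n)\alpha_n.
\end{equation}
Here the $\alpha_i$ are scalar rectangular matrices, the $w_i$ are unitary representations of $\QG$, and the direct summands may have any size, including zero.

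Such factorisations exist, and one can form their products and direct sums. Moreover $|x|\geq\|x\|_u$ and $|1|=1$. Thus $|\cdot|$ is a submultiplicative system of matrix norms satisfying Ruan's axioms. By the Blecher--Ruan--Sinclair theorem (\cite{BRS}) there is a unital homomorphism $\pi$ of $R(\QG)$ into the bounded operators on a Hilbert space such that $\|(\id\ot\pi)(x)\|=|x|$ for all $x$. Clearly $\|\pi\|_\Gamma\leq r$, so the assumption gives $|x|\leq\kappa r^s\|x\|_u$.

Let $\varphi\in C_u(\QG)^*$ admit a factorisation with $\|\eta_1\|_\Gamma,\|\eta_2\|_\Gamma\leq1$. Then also $\|\varphi\|_\Gamma\leq1$, as $\varphi=\eta_1(1)\eta_2(\cdot)$. Take $x\in R(\QG)$ with $\|x\|_u<1$, and a factorisation \eqref{word} with $\|\alpha_0\|\cdots\|\alpha_n\|\leq\kappa r^s$. Replacing $r^{-1}$ in \eqref{word} by a complex variable $z$ we get a polynomial $\sum_jz^jx_j$ which is bounded by $\kappa r^s$ on the unit circle. Thus
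\[ x=\sum_jr^{-j}x_j,\qquad\|x_j\|_u\leq\kappa r^s.\]

The element $x_0$ is a scalar, so $|\varphi(x_0)|\leq\kappa r^s$. Next replace each $r^{-1}w_i$ in \eqref{word} by the contraction $(\id\ot\eta)(w_i)$, where $\eta$ is one of the maps
\[ a\mapsto\begin{pmatrix}0&\varphi(a)\\0&0\end{pmatrix},\qquad a\mapsto\begin{pmatrix}0&\eta_1(a)&0\\0&0&\eta_2(a)\\0&0&0\end{pmatrix}.\]
The resulting operator has norm at most $\kappa r^s$. Its upper right corner is $\varphi(x_1)$ in the first case and $\varphi(x_2)$ in the second. Therefore $|\varphi(x)|\leq3\kappa r^s+\frac12\|\varphi\|$, and so $\|\varphi\|\leq6\kappa r^s$.
\end{proof}

\subsection{Vectors on which negative degrees are exponentially small}

We return to the representation $\pi_0$ of Lemma \ref{model}, and to the unitaries $\bA$ and $\bB$ from its proof. For a vertex $x$ let $o_{\beta(x)}$ be the nearest vertex of the axis. Then $\beta(gx)=-\beta(x)$. Write $x\preceq z$ if $x$ is equal to $z$ or is a descendant of $z$, and note that $\beta(x)\leq n$ if and only if $x\preceq o_n$.

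Let $\Pi_d$ be the projection in $\ell^2(P_k)\ot\Hil\ot\Hil$ corresponding to the paths $p$ with $\beta(p_+)-\beta(p_-)=d$. By the observation preceding \eqref{block}, only such paths contribute to \eqref{pi0} when $\deg(u_{\bi\bj})=d$. Hence
\begin{equation}\label{graded}
\big(\pi_0((u_{\bi\bj})_{(d)})\big)_{\bi,\bj\in I^k}=\bA\,\Pi_d\,\bB.
\end{equation}

Consider the corner $w=(u_{i,-j})_{i,j=1}^m$ of $u$. It is a contraction in $M_m(C_u(\QG_m))$, and its entries have degree $1$. Put $W=(\id\ot\pi_0)(w)$.

\begin{lem}\label{tail}
For each $J\in\bn$ there is a unit vector $\Xi=\sum_{i=1}^m\delta_i\ot\Xi_i\in\bc^m\ot\Lil$ such that
\begin{enumerate}
\item $\langle W^n\Xi,\Xi\rangle=1-n/J$ for $n=0,\ldots,J$;
\item for all $k\geq0$, $n\geq1$, $i=1,\ldots,m$ and all unit vectors $\zeta\in\bc^{I^k}$
\[ \sum_{d\leq-n}\|\Pi_d\bB(\zeta\ot\Xi_i)\|^2\leq m^{-2n},\qquad\sum_{d\leq-n}\|\Pi_d\bA^*(\zeta\ot\Xi_i)\|^2\leq m^{-2n}.\]
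\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{block}, $W$ is the tensor product of the shift $\sum_nE_{o_n,o_{n+1}}$ and the unitary $W_0=\sum_{i,j}e_{ij}\ot s_i^*\ot s_j$ on $\bc^m\ot\Hil\ot\Hil$, where $e_{ij}$ are the matrix units of $M_m$. For $y,z\in\Core$
\[ W_0^*(e_{ii'}\ot y\ot z)W_0=\sum_{j,j'}e_{jj'}\ot s_iys_{i'}^*\ot s_j^*zs_{j'}.\]
We have $\tau(s_iys_{i'}^*)=\delta_{ii'}\tau(y)/m$ and $\sum_j\tau(s_j^*zs_j)=m\tau(z)$. So conjugation by $W_0$ preserves the algebra $M_m\ot\Core\ot\Core$ and its tracial state.

By the choice of $\Hil$ this tracial state is given by a unit vector $\Omega\in\bc^m\ot\Hil\ot\Hil$. It is then also given by each of the vectors $W_0^l\Omega$, $l\geq0$. With the obvious reordering of the legs put
\[ \Xi=J^{-1/2}\sum_{l=0}^{J-1}\delta_{o_{-l}}\ot W_0^l\Omega.\]
Then (i) is clear.

For a unit vector $\zeta\in\bc^{I^k}$ write $b_p(\zeta)=\sum_{\bj}\zeta_{\bj}b_p^{\bj}$. The element $b_p(\zeta)^*b_p(\zeta)$ belongs to $\Core$, since $p$ determines the signs of all the indices $\bj$ with $b_p^{\bj}\neq0$. We claim that if $z\preceq y$ and $\hgt(y)-\hgt(z)=n$, then
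\begin{equation}\label{shadow}
\sum_{p\in P_k(\cdot,y),\ p_-\preceq z}\tau\big(b_p(\zeta)^*b_p(\zeta)\big)\leq m^{-2n}.
\end{equation}
There are $m^{2n}$ such vertices $z$, and they are permuted transitively by the automorphisms $\gamma_\nu$ which fix $y$. By Lemma \ref{covariance} and the trace property, the left hand side of \eqref{shadow} is the same for all of them. The corresponding sets of paths are disjoint, and the sum over the whole of $P_k(\cdot,y)$ equals $1$ because $B_y$ is unitary. This proves the claim.

From the definitions of $\bB$ and $\Xi$,
\[ \sum_{i=1}^m\sum_{d\leq-n}\|\Pi_d\bB(\zeta\ot\Xi_i)\|^2=\frac1J\sum_{l=0}^{J-1}\sum_p\tau\big(b_{gp}(\zeta)^*b_{gp}(\zeta)\big),\]
where $p$ runs over the paths in $P_k(\cdot,o_{-l})$ with $\beta(p_-)\geq n-l$. Equivalently, $gp$ ends at $o_l$ and $(gp)_-\preceq o_{l-n}$. So \eqref{shadow} gives the first inequality in (ii).

For the second one define $\zeta'$ by $\zeta'_{\bar{\bi}}=\zeta_{\bi}$. By \eqref{defb}, $\sum_{\bi}\zeta_{\bi}(a_p^{\bi})^*=b_{\bar p}(\zeta')$. Hence
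\[ \sum_{i=1}^m\sum_{d\leq-n}\|\Pi_d\bA^*(\zeta\ot\Xi_i)\|^2=\frac1J\sum_{l=0}^{J-1}\sum_p\tau\big(b_{\bar p}(\zeta')^*b_{\bar p}(\zeta')\big),\]
where now $p$ runs over the paths in $P_k(o_{-l},\cdot)$ with $p_+\preceq o_{-l-n}$. Again \eqref{shadow} applies.
\end{proof}

\subsection{Lacunary functionals}

The last ingredient is the splitting of a lacunary Hankel matrix into a part with sparse rows and a part with sparse columns, a device which goes back to Foguel's example in \cite{Fo}. We need it for indices of both signs. The negative ones cause a linear loss, which will be absorbed by Lemma \ref{tail}.

\begin{lem}\label{hankel}
Let $N\in\bn$ and $L_N=\{3,3^2,\ldots,3^N\}$. There are vectors $\omega_d,\omega'_d\in\ell^2(\bz)\oplus\ell^2(\bz)$, $d\in\bz$, such that $\langle\omega'_{d'},\omega_d\rangle$ equals $1$ if $d+d'\in L_N$ and equals $0$ otherwise, and
\[ \|\omega_d\|^2,\ \|\omega'_d\|^2\leq2+\max(0,-d),\qquad d\in\bz.\]
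\end{lem}

\begin{proof}
Suppose that $d+d'=3^n\in L_N$; then $d\neq d'$. Assign the pair $(d,d')$ to its larger entry if that entry is smaller than $3^{n+1}/2$, and to its smaller entry otherwise. In the first case the chosen entry lies in the interval $(3^n/2,3^{n+1}/2)$, so it determines $n$. In the second case it is smaller than $-3^n/2$. Thus an integer $j$, standing in a given one of the two positions, receives at most $1+\max(0,-j)$ pairs.

Let $\mathcal{E}$ and $\mathcal{E}'$ be the sets of pairs assigned to their first and to their second entry respectively. The vectors
\[ \omega_d=\Big(\sum_{d':\,(d,d')\in\mathcal{E}}\delta_{d'}\Big)\oplus\delta_d,\qquad\omega'_{d'}=\delta_{d'}\oplus\Big(\sum_{d:\,(d,d')\in\mathcal{E}'}\delta_d\Big)\]
have the required properties.
\end{proof}

\begin{tw}\label{sharp}
For every $\kappa>0$ and $s<3$ there is a uniformly bounded representation $\pi$ of $\Gamma_m$ such that $\|T\|\|T^{-1}\|>\kappa\|\pi\|_{\Gamma_m}^s$ whenever $T\pi(\cdot)T^{-1}$ is unitary. In other words, the similarity degree of $\Gamma_m$ is equal to $3$.
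\end{tw}

\begin{proof}
We may assume that $s\geq0$. By Lemma \ref{pisier} it is enough to find functionals $\varphi\in C_u(\QG_m)^*$ with $\|\varphi\|_{(2)}\leq3$ and with $\|\varphi\|$ arbitrarily large.

Fix $N\in\bn$ and take $\Xi$ from Lemma \ref{tail}, with $J=2\cdot3^N$. For $i,j=1,\ldots,m$ put
\[ \varphi_{ij}(a)=\sum_{d\in L_N}\langle\pi_0(a_{(d)})\Xi_j,\Xi_i\rangle,\qquad a\in R(\QG_m).\]
The grading defines an action of the circle on $C_u(\QG_m)$ by $^*$-automorphisms. Hence the maps $a\mapsto a_{(d)}$ are contractive, and each $\varphi_{ij}$ extends to a bounded functional on $C_u(\QG_m)$.

We first estimate $\|\varphi_{ij}\|_{(2)}$. With the vectors from Lemma \ref{hankel} define
\[ \eta_2(b)=\sum_{d\in\bz}\omega'_d\ot\pi_0(b_{(d)})\Xi_j,\qquad \eta_1(a)=\Big\langle\,\cdot\,,\sum_{d\in\bz}\omega_d\ot\pi_0(a_{(d)})^*\Xi_i\Big\rangle.\]
Then $\varphi_{ij}(ab)=\eta_1(a)\eta_2(b)$. Let $\zeta\in\bc^{I^k}$ be a unit vector. The operators $\bA\Pi_d\bB$ in \eqref{graded} have mutually orthogonal ranges. So Lemmas \ref{hankel} and \ref{tail} give
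\begin{align*}
\|(\id\ot\eta_2)(u^{\ot k})\zeta\|^2&=\sum_{d\in\bz}\|\omega'_d\|^2\,\|\Pi_d\bB(\zeta\ot\Xi_j)\|^2\\
&\leq2+\sum_{n\geq1}\sum_{d\leq-n}\|\Pi_d\bB(\zeta\ot\Xi_j)\|^2\leq2+\sum_{n\geq1}m^{-2n}\leq3.
\end{align*}
In the same way
\[ \|\big((\id\ot\eta_1)(u^{\ot k})\big)^*\zeta\|^2=\sum_{d\in\bz}\|\omega_d\|^2\,\|\Pi_d\bA^*(\zeta\ot\Xi_i)\|^2\leq3.\]
Every irreducible representation is contained in some $u^{\ot k}$, and therefore $\|\varphi_{ij}\|_{(2)}\leq3$.

To bound the usual norms from below consider the Riesz product
\[ \prod_{n=1}^N\Big(1+\frac{\sqrt{-1}}{2\sqrt N}\,(z^{3^n}+z^{-3^n})\Big)=\sum_{d\in\bz}r_dz^d.\]
On the unit circle its modulus is at most $(1+1/N)^{N/2}\leq2$. Balanced ternary expansions are unique, so $r_d=\sqrt{-1}/(2\sqrt N)$ for $d\in L_N$. The contraction $w$ has a unitary dilation, and hence the matrix
\[ x=\sum_{d\geq0}r_dw^d+\sum_{d>0}r_{-d}(w^*)^d\in M_m(R(\QG_m))\]
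satisfies $\|x\|_u\leq2$. The entries of $w^d$ have degree $d$, and those of $(w^*)^d$ have degree $-d$. By Lemma \ref{tail} (i),
\[ 2\sum_{i,j=1}^m\|\varphi_{ij}\|\geq\Big|\sum_{i,j=1}^m\varphi_{ij}(x_{ij})\Big|=\Big|\sum_{d\in L_N}r_d\langle W^d\Xi,\Xi\rangle\Big|\geq\frac{\sqrt N}{4}.\]
Thus one of the functionals $\varphi_{ij}$ has norm at least $\sqrt N/(8m^2)$. Since $N$ was arbitrary, the proof is complete.
\end{proof}

\begin{rem}
The proof uses non-unimodularity in an essential way, as the grading \eqref{S2} is trivial in the Kac case. Lemma \ref{tail} says that, seen from the vectors $\Xi_i$, this grading is almost one-sided. The functionals $\varphi_{ij}$ therefore behave like coefficients of a power bounded operator, rather than those of a bounded representation of $\bz$. Theorem \ref{main} shows that this effect costs exactly one additional power of $C$.
\end{rem}

\end{document}
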